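\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Scheduling with Untested Service-Time Information:\\ Matching the Best Priority Rule in Hindsight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a single-server queue whose scheduler has many candidate ways of turning customer information into priorities and does not know which of them work. We construct a randomized policy whose queue length, at every time, is at most $1+\varepsilon$ times that of the best candidate in hindsight, plus an additive term. This term is linear in the number of priority classes, logarithmic in the number of candidates, and polylogarithmic in the number of jobs and the range of the service times. The guarantee holds with high probability on every input. It needs no model of the arrivals, the service times or the estimation errors, and the policy observes a service time only by serving the job. A logarithmic dependence on the number of candidates is necessary. For random service times, we obtain the same type of bound against the optimal policy that knows their distributions. In particular, for predictions that take finitely many values or satisfy a hazard rate ordering, one sequence of policies is asymptotically optimal for the $GI/GI/1$ queue in heavy traffic, without knowing the law of the service times or of the errors.
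\end{abstract}

\section{Introduction}\label{sec:intro}

A service system that keeps data on its customers can build many predictors of their service times, and each predictor can be turned into a scheduling policy in many ways. The right choice depends on the load, on the arrival pattern and on how the predictions err. These are rarely known, and they change over time. This paper asks how much is lost by not knowing them.

With exact service times nothing is lost. The shortest remaining processing time (SRPT) policy minimizes the queue length at every time on every input \cite{S68}. How to schedule with estimated service times was posed as an open problem by Down \cite{D19}. Chen and Dong \cite{CD21} showed that two priority classes already give an order-of-magnitude gain over first-come-first-served (FCFS) in heavy traffic. For three models of estimation errors, they found conditions under which this gain survives, and also cases in which it is lost. Their threshold is computed from the load and the service time distribution. They left open the analysis of more general predictions, and of shortest-job-first (SJF) with predicted service times.

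We prove a sample-path guarantee that needs no model at all. Take any $M$ priority rules with at most $R$ classes each. They may use customer features, predictions and attained service in any way. We construct a policy, the \emph{learned priority rule}, that on every input satisfies, with high probability,
\begin{equation}\label{eq:intro}
Q(t)\le(1+\varepsilon)\min_{\pi}Q^\pi(t)+\tilde O\!\left(\frac{(R+1/\varepsilon)\log M}{\varepsilon^2}\right)\qquad\text{for all }t\ge0 .
\end{equation}
Here $Q(t)$ is its queue length, and $Q^\pi(t)$ is the queue length that rule $\pi$ would have produced had it been used from time $0$. The notation $\tilde O$ hides factors that are polylogarithmic in the number of jobs $n$ and the other parameters. The minimizing rule may be different at different times.

\paragraph{Comparable performance to the best rule in hindsight.}
Two obstacles separate \eqref{eq:intro} from standard results on learning with expert advice. First, a queue remembers past mistakes. In heavy traffic, $n$ jobs produce a queue of order at most $\sqrt n$, so the usual regret of order $\sqrt n$ would cancel the entire benefit of scheduling. Second, service times are revealed only through service. The jobs about which we most need to learn are the postponed ones, and their outcomes can be delayed for an arbitrarily long time.

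Our approach rests on three observations.
\begin{enumerate}
\item Attach to each priority class a price for work. At any time, the jobs that have arrived split into a few intervals, one for each price. No other schedule can have done more priced work on them. It is therefore enough to do well, on each interval, at a stopping problem: decide how long to serve each job, earning $1$ for a completion and paying the price for the work.
\item The cutoff of a class can be learned from the outcomes of earlier jobs in the same or more urgent classes. A priority queue always has these outcomes by the time it needs the cutoff, so the delay in feedback disappears.
\item Two stopping rules treat a job differently only if one of them postpones it. The learning error can then be made an $\varepsilon$-fraction of the number of postponed jobs, which is the queue length itself.
\end{enumerate}

\paragraph{Optimality under unknown estimation errors.}
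Since $M$ enters through its logarithm, the family of rules can be very large. We use this to treat random service times. If the jobs are independent and identically distributed (iid), the dependence on $R$ disappears. The learned rule then matches SJF with predicted service times, and every two-class rule, whatever the errors are. We also compare it with the best of \emph{all} non-anticipating policies, including those that know the service time distributions and the future arrival times. We obtain a bound of the form \eqref{eq:intro} in expectation in three settings: finitely many candidate models, finitely many customer types with arbitrary unknown distributions, and numerical predictions with an unknown monotone error law. In the heavy-traffic regime of \cite{CD21}, the ratio to the optimum converges to $1$.

\subsection{Related Literature}\label{sec:lit}

Scheduling with inexact service times in the $M/GI/1$ queue is analyzed in \cite{WN08,M20,SGM22}. In particular, \cite{SGM22} assumes that all estimates are within fixed factors of the truth, and bounds the ratio to SRPT linearly in this distortion. For light enough tails and bounded multiplicative errors, \cite{LLSW26} attains the heavy-traffic order of SRPT with one bit of advice on a vanishing fraction of the jobs. For adversarial arrivals, \cite{ALT21,GKPW26} give competitive ratios that depend on the worst distortion. Without predictions, the best randomized ratio is of order $\log n$ \cite{MPT94,BL04}. These papers compare with SRPT, which is out of reach when the predictions are poor. We compare with the best use of the available information within a given family. This allows a factor $1+\varepsilon$ with no assumption on the errors.

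When the distributions are known, the Gittins policy is optimal in the $M/GI/1$ queue \cite{AAR09} and nearly optimal under renewal arrivals \cite{HS24}. It can be approximated in the $M/GI/1$ queue from a prior iid sample of complete service times \cite{RHS26,GGO26}. Queueing bandits \cite{KSJS21,BKL26,CBL26} learn while scheduling. They obtain vanishing regret, which is stronger than our bound, for stable systems with geometric service times. In adversarial queueing bandits, the jobs are identical and the learner picks a server. There, the excess queue length is bounded by the regret within a busy period (see, e.g., \cite{LK26}). Our first observation plays this role for heterogeneous jobs. Families of predictors are used in \cite{DILMV22,EKMM24} to minimize total completion time. To our knowledge, no earlier policy tracks the queue length of the best of several job-dependent priority rules on arbitrary inputs.

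We borrow several tools. Putting a price on work is the idea behind the Gittins index and behind the work-integral identity of \cite{SGH20} (see also \cite{BBP22}). Proposition \ref{prop:gittins} adapts that identity to a rounded form of the monotonic Gittins policy of \cite{SGH21}. Our learners use the multiplicative update of \cite{CMS07} and random probes as in \cite{CLS05}. Following \cite{BM07}, they keep weights on modifications of their own action over time intervals. The new parts are the reduction from queue lengths to nested stopping problems, and a way of solving these problems in the order in which a priority queue reveals information.

\subsection{Notations}
The queue length counts all jobs present, including the one in service. The waiting time of a job runs from its arrival to its departure. Its \emph{age} is the amount of service it has received. We write $x\wedge y$ and $x\vee y$ for the minimum and the maximum, and $x^+=x\vee0$. An \emph{interval} of jobs is a set of consecutive indices. Logarithms are natural unless a base is shown. The letter $C$ denotes an absolute constant that may change from line to line.

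\section{The learned priority rule}\label{sec:policy}

\subsection{Model and benchmark}

Jobs $1,\dots,n$ arrive at times $0\le t_1\le\dots\le t_n$ to an initially empty queue with one server of unit speed. Service can be interrupted and resumed. Job $j$ has service time $v_j\in[1,P]$, and its age at time $t$ is $a_j(t)$. Let $n_t$ be the number of jobs with $t_j\le t$. The scheduler knows $n\ge2$ and $P$; upper bounds are enough. It is \emph{non-anticipating}: while job $j$ is unfinished, all it observes about $v_j$ through service is that $v_j$ exceeds the job's age.

All side information comes in the form of \emph{cutoff rules}. A cutoff rule $e$ assigns to job $j$ a number $\tau_j^e\in[0,\infty]$, which is revealed when the job arrives. It is the advice to serve job $j$ up to age $\tau_j^e$ and to postpone the job if it has not finished by then. We are given a set $\cE$ of $M$ cutoff rules that includes the constant rules $0$ and $\infty$. No relation between the cutoffs and the service times is assumed.

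Nested cutoffs $0=c_j(0)\le c_j(1)\le\dots\le c_j(R)=\infty$ define a \emph{cutoff policy} with $R$ classes. An unfinished job $j$ is in Class $r$ while its age lies in $[c_j(r-1),c_j(r))$. The server takes the nonempty class with the smallest number and works on its job of smallest index. Our benchmark is somewhat wider than this.

\begin{definition}\label{def:class}
A schedule $\pi$ \emph{respects} nested cutoffs $c_j(0),\dots,c_j(R)$ if, for all $t$, all $1\le r\le R$ and all jobs $i<j$,
\begin{equation}\label{eq:respect}
a^\pi_j(t)>c_j(r-1)\quad\Longrightarrow\quad a^\pi_i(t)\ge v_i\wedge c_i(r).
\end{equation}
It is an \emph{$R$-class schedule} if it respects nested cutoffs of the form $c_j(r)=\tau_j^{e_r}$ with $e_0,\dots,e_R\in\cE$.
\end{definition}

\begin{example}[Rank-based policies]\label{ex:rank}
Suppose a policy gives each job a rank in $\{1,\dots,R\}$ that depends on its features and its age. It serves the smallest rank and breaks ties by FCFS, as in \cite{SHS18}. Let $c_j(r)$ be the infimum of the ages at which the rank of job $j$ exceeds $r$. If $a_j(t)>c_j(r-1)$, then job $j$ was once selected with rank at least $r$. At that moment, every earlier job had left or had rank above $r$. Hence \eqref{eq:respect} holds. This covers cutoff policies, priority rules with or without preemption, multilevel feedback queues, and rounded versions of SRPT with predicted service times.
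\end{example}

\begin{example}[Two-class rules]\label{ex:two}
The rule of \cite{CD21} with predictions $\hat v_j$ and threshold $K$ has $R=2$. Its middle cutoff is $\infty$ if $\hat v_j\le K$ and $0$ otherwise. We may put into $\cE$ all such rules for all regression models and thresholds that can be written with $B$ bits in total. Then $\log M=O(B)$.
\end{example}

\subsection{The rule}

Fix $\varepsilon\in(0,1]$ and set
\[
\alpha=\frac{\varepsilon}{20},\qquad \theta_k=(1+\alpha)^{-k},\qquad D=\lceil\log_{1+\alpha}(nP)\rceil,\qquad \Lambda=4\lceil\log_2 n\rceil+1,\qquad \gamma=\frac{\alpha}{\Lambda}.
\]
The learned priority rule is a cutoff policy with $D+1$ classes. For $1\le k\le D$, the cutoffs $c_j(k)$ are produced by learner $k$, which values a completion at $1$ and a unit of work at $\theta_k$. Learner $k$ chooses a stopping age $b_j(k)$ for each job, and we set $b_j(0)=0$. Each job is independently marked as a \emph{probe} with probability $\gamma$. We write $\xi_j=1$ for probes and $\xi_j=0$ otherwise.

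Learner $k$ consults a set $\cE^+$ that consists of $\cE$ and $\Lambda+1$ auxiliary rules. For each $e\in\cE^+$ it keeps two weights, with initial values $p_1^e=q_1^e=1$. The weight $p^e$ measures the evidence that the learner should stop when $e$ stops. The weight $q^e$ measures the evidence that it should continue when $e$ continues. We suppress the dependence of these quantities on $k$. For $j=1,\dots,n$, learner $k$ does the following.

\begin{enumerate}
\item Set $b_j^-=b_j(k-1)$ and $b_j^+=b_j^-+\Lambda/\theta_k$. For $i=0,\dots,\Lambda$, the $i$-th auxiliary rule has cutoff $b_j^-+i/\theta_k$.
\item Let
\[
S_j(u)=\sum_{e\in\cE^+:\ \tau_j^e<u}p_j^e,\qquad G_j(u)=\gamma\sum_{e\in\cE^+:\ \tau_j^e\ge u}q_j^e .
\]
Using fresh randomness, draw $b_j(k)\in[b_j^-,b_j^+]$ with
\begin{equation}\label{eq:draw}
\PP\big(b_j(k)\ge u\big)=\frac{G_j(u)}{S_j(u)+G_j(u)},\qquad b_j^-<u\le b_j^+ .
\end{equation}
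The right side is nonincreasing and left-continuous in $u$, so this defines a distribution.
\item Set $c_j(k)=b_j(k)$ if $\xi_j=0$, and $c_j(k)=b_j^+$ if $\xi_j=1$.
\item Let $\tilde v_j=v_j\wedge b_j^+$. Define the net reward of serving from age $x$ to age $y$ by
\[
\Gamma_j(x,y)=\one\{x<\tilde v_j\le y\}-\theta_k(\tilde v_j\wedge y-x)^+ .
\]
The gains from stopping earlier and from continuing longer, as rule $e$ advises, are
\[
g_j^e=-\Gamma_j\big(b_j^-\vee\tau_j^e,\ b_j(k)\big),\qquad f_j^e=\Gamma_j\big(b_j(k),\ \tau_j^e\big).
\]
Update the weights by
\begin{equation}\label{eq:update}
p_{j+1}^e=p_j^e(1+\gamma g_j^e)+1,\qquad q_{j+1}^e=q_j^e(1+\gamma\xi_jf_j^e)+1 .
\end{equation}
\end{enumerate}
Finally, $c_j(0)=0$ and $c_j(D+1)=\infty$. The cutoffs are nested. Since $|g_j^e|,|f_j^e|\le\Lambda$ and $\gamma\Lambda=\alpha<1$, all weights stay at least $1$.

Step 4 refers to service times, but the rule is non-anticipating if each cutoff is computed only when it is needed. The server scans the pairs $(k,j)$ with $j\le n_t$ in lexicographic order. It stops at the first pair for which job $j$ is present with age below $c_j(k)$, and serves that job. When the scan reaches $(k,j)$, every job $i<j$ has left or has reached age $c_i(k)$. This reveals $v_i\wedge b_i(k)$ and whether $v_i\le b_i(k)$, which determine $g_i^e$. If $i$ is a probe, it also reveals $\tilde v_i$, which determines $f_i^e$. So learner $k$ can finish its updates for all $i<j$ and draw $b_j(k)$. Note that the cutoffs do not depend on the arrival times.

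\section{Performance analysis}\label{sec:main}

\subsection{Performance of the learned priority rule}

Let $Q(t)$ be the queue length under the learned priority rule. For $\delta\in(0,1)$, define
\[
\Delta_R=\left(R+\frac{\log(nP)}{\varepsilon}\right)\frac{\log^2n}{\varepsilon^2}\,\log\frac{MnP}{\varepsilon\delta}.
\]

\begin{theorem}\label{th:main}
Fix any service times in $[1,P]$ and any set $\cE$ of $M$ cutoff rules. With probability at least $1-\delta$, the following holds for all arrival times, all $R\ge1$ and all $R$-class schedules $\pi$:
\[
Q(t)\le(1+\varepsilon)\,Q^\pi(t)+C\Delta_R\qquad\text{for all }t\ge0 .
\]
On the same event, the average waiting time is at most $1+\varepsilon$ times that of $\pi$, plus $C\Delta_R$ times the average service time.
\end{theorem}

The probability is over the policy's own randomness. The service times and the advice are fixed in advance, but the arrival times may react to the policy. There is no stability condition, and the additive term does not depend on the load.

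To see the size of this term, let the traffic intensity $\rho$ be close to $1$. On the diffusion time scale, $n$ is of order $(1-\rho)^{-2}$. Under the moment assumption of \cite{CD21}, the queue is at least a fixed power of $1/(1-\rho)$ under every policy. In contrast, $\Delta_R$ is polylogarithmic in $1/(1-\rho)$ whenever $R$, $\log M$ and $\log P$ are. Section \ref{sec:ht} makes this comparison precise.

\subsection{The effect of the number of rules}

An additive term of order $\varepsilon^{-1}\log M$ cannot be avoided, even against two-class schedules.

\begin{theorem}\label{th:lower}
Let $K\ge1$ be an integer and let $\varepsilon\in(0,1/64]$. There are $n\le K/\varepsilon^2$ jobs, all arriving at time $0$, and a set of $M=2^K+2$ cutoff rules with the following property. For every non-anticipating randomized policy $\mathcal A$, there are service times in $[1,n]$ and a two-class schedule $\pi$ such that
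\[
\E\big[Q^{\mathcal A}(n/2)\big]\ge(1+\varepsilon)\,Q^\pi(n/2)+\frac{K}{4096\,\varepsilon}.
\]
\end{theorem}

Thus the dependence on $M$ in Theorem \ref{th:main} is optimal up to polylogarithmic factors in $n$, and the factor $1+\varepsilon$ cannot be replaced by $1$. The two theorems do not match in the power of $1/\varepsilon$. Theorem \ref{th:main} is proved in Section \ref{sec:proof} and Theorem \ref{th:lower} in Appendix \ref{app:lower}.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

The proof has a learning step and a queueing step. The first shows that no rule in $\cE$ can improve much on any learner over any interval of jobs (Proposition \ref{prop:learn}). The second is deterministic and turns this into a bound on the queue length (Proposition \ref{prop:queue}). Both propositions are proved in Appendix \ref{app:main}.

For an interval $I$ and sequences of cutoffs $x=(x_j)$ and $y=(y_j)$, define
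\[
H_I(x)=\sum_{j\in I}\one\{v_j>x_j\},\qquad X_I(x,y)=\sum_{j\in I}\one\{x_j<v_j\le y_j\},\qquad W_I(x,y)=\sum_{j\in I}(v_j\wedge y_j-x_j)^+ .
\]
So $H_I(x)$ counts the jobs that $x$ postpones. The quantities $X_I(x,y)$ and $W_I(x,y)$ are the completions and the work between the two cutoffs. We write $b(k)=(b_j(k))_j$ and $\tau^e=(\tau_j^e)_j$, and set
\[
L=\log\frac{4|\cE^+|D(n+1)^2}{\delta},\qquad \omega=\frac{5L}{\gamma^2}.
\]

\begin{proposition}\label{prop:learn}
With probability at least $1-\delta$, for all intervals $I$, all $e\in\cE$ and all $0\le k\le D$,
\begin{align}
\theta_kW_I\big(\tau^e,b(k)\big)&\le(1+3\alpha)\,X_I\big(\tau^e,b(k)\big)+\omega,\label{eq:stop}\\
\theta_kW_I\big(b(k),\tau^e\big)&\ge(1-4\alpha)\,X_I\big(b(k),\tau^e\big)-\omega,\label{eq:go}
\end{align}
and, if $k\ge1$,
\begin{equation}\label{eq:probe}
\Lambda\sum_{j\in I}\xi_j\one\{v_j>b_j(k)\}\le2\alpha H_I\big(b(k)\big)+\omega .
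\end{equation}
\end{proposition}

Inequality \eqref{eq:stop} says that the work the learner does against the advice of $e$ nearly pays for itself. Inequality \eqref{eq:go} says that the work it declines against the advice of $e$ would have earned little more than its price. Inequality \eqref{eq:probe} bounds the cost of probing.

For the queueing step, we replace the benchmark by a static object.

\begin{definition}\label{def:plan}
A \emph{plan with $m$ pieces} at time $t$ is a sequence $x=(x_j)_{j\le n_t}$ with two properties. First, $\{1,\dots,n_t\}$ splits into at most $m$ intervals, on each of which $x$ agrees with some rule in $\cE$. Second,
\begin{equation}\label{eq:feasible}
\sum_{j=i}^{n_t}v_j\wedge x_j\le t-t_i+1\qquad\text{for all }i\le n_t .
\end{equation}
The \emph{cost} of the plan is $H(x)=\#\{j\le n_t:v_j>x_j\}$.
\end{definition}

The extra unit of work in \eqref{eq:feasible} will let us round cutoffs in Section \ref{sec:error}.

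\begin{proposition}\label{prop:queue}
On the event of Proposition \ref{prop:learn}, for all arrival times, all $t$, and every plan $x$ with $m\ge1$ pieces at time $t$,
\[
Q(t)\le(1+\varepsilon)H(x)+16(D+m)\,\omega .
\]
\end{proposition}

It remains to extract a plan from a schedule.

\begin{lemma}\label{lem:plan}
Suppose $\pi$ respects nested cutoffs $c_j(0),\dots,c_j(R)$. For each $t$, there are $r(1)\ge\dots\ge r(n_t)$ in $\{0,\dots,R\}$ such that $x_j=c_j(r(j))$ satisfies $v_j\wedge x_j\le a_j^\pi(t)$ for all $j\le n_t$, and $H(x)=Q^\pi(t)$.
\end{lemma}

\begin{proof}
Let $s(j)=\min\{r:v_j\le c_j(r)\}$, which is at least $1$. Let $r(i)$ be the maximum of $s(j)$ over the jobs $j\ge i$ that $\pi$ has finished by time $t$, and $0$ if there are none. This sequence is nonincreasing. If job $i$ is finished, then $r(i)\ge s(i)$, so $v_i\le x_i$. Suppose job $i$ is unfinished. Then $r(i)=0$, or $r(i)=s(j)$ for a finished job $j>i$. In the second case $a^\pi_j(t)=v_j>c_j(s(j)-1)$, and \eqref{eq:respect} applies. In both cases $v_i\wedge x_i\le a_i^\pi(t)<v_i$, so $v_i>x_i$.
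\end{proof}

Every schedule satisfies $\sum_{j=i}^{n_t}a_j^\pi(t)\le t-t_i$. For an $R$-class schedule, Lemma \ref{lem:plan} therefore gives a plan with $R+1$ pieces and cost $Q^\pi(t)$. Since $(D+R+1)\omega\le C\Delta_R$, Propositions \ref{prop:learn} and \ref{prop:queue} give the first claim of Theorem \ref{th:main}. The learned rule never idles while a job is present, so $Q(t)>0$ on a set of measure $\sum_jv_j$. Integrating over this set and dividing by $n$ gives the second claim. \qed

\medskip
The same proof covers a benchmark that replaces its rules $e_0,\dots,e_R$ by other nested rules at $s$ points in the sequence of jobs. The plan then has $R+s+1$ pieces, and $\Delta_R$ becomes $\Delta_{R+s}$.

\section{Random service times and imperfect information}\label{sec:error}

We now let the service times be random. Job $j$ arrives with a feature $z_j$, and each cutoff rule is a function of the feature. The arrival times form an arbitrary fixed sequence. By conditioning, this includes any arrival process that is independent of the jobs. The proofs for this section are in Appendix \ref{app:error}.

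\subsection{Arbitrary estimation errors}

For iid jobs, the number of classes of the benchmark does not matter.

\begin{theorem}\label{th:iid}
Suppose the pairs $(z_j,v_j)$ are iid, with an arbitrary joint law such that $v_j\in[1,P]$. With probability at least $1-2\delta$, for all $R$, all $R$-class schedules $\pi$ and all $t$,
\[
Q(t)\le(1+2\varepsilon)\,Q^\pi(t)+C\Delta_1 .
\]
\end{theorem}

Take $\cE$ as in Example \ref{ex:two}, with a threshold at every value that a prediction can take. For each predictor, the benchmark then includes all two-class rules and SJF with predicted service times, with or without preemption. The learned rule matches all of them at once, with no condition on the errors.

\subsection{Comparison with the optimal policy}

Suppose that, given the features, the service times are independent and $v_j$ has distribution $F_{z_j}$ on $[1,P]$. Write $\bar F_z=1-F_z$. We now compare with every non-anticipating policy $\pi$. Such a policy may know the distributions, all arrival times and all features in advance. It may also be designed for the single time $t$ at which it is evaluated.

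For $1\le k\le D$, let the \emph{Gittins cutoff} $\tau_k(z)$ be the largest minimizer over $b\in[0,\infty]$ of
\begin{equation}\label{eq:gittins}
\theta_k\int_0^b\bar F_z(u)\,du+\bar F_z(b),
\end{equation}
and let $\tau_0(z)=0$.

\begin{proposition}\label{prop:gittins}
The Gittins cutoffs are nested, and $\tau_D=\infty$. Let $\sigma$ be the cutoff policy with $c_j(k)=\tau_k(z_j)$. For every $t$ and every non-anticipating policy $\pi$,
\[
\E[Q^\sigma(t)]\le(1+\alpha)\,\E[Q^\pi(t)]+D .
\]
\end{proposition}

So it is enough for $\cE$ to approximate the Gittins cutoffs. Let $\mathcal G=\{0,1/n,\dots,\lceil nP\rceil/n,\infty\}$ and $D_0=\lceil\log_{1+\alpha}n\rceil$. We consider three settings.

\begin{enumerate}
\item[(a)] \emph{Candidate models.} The features are arbitrary, and the map $z\mapsto F_z$ is an unknown member of a list of $M_0$ models. Let $\cE$ consist of the Gittins cutoffs of all the models.
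\item[(b)] \emph{Customer types.} The features are an arbitrary sequence in $\{1,\dots,K\}$, and $F_1,\dots,F_K$ are arbitrary and unknown. Let $\cE$ consist of all maps from $\{1,\dots,K\}$ to $\mathcal G$.
\item[(c)] \emph{Monotone predictions.} The pairs $(z_j,v_j)$ are iid with an unknown law, and $z_j$ is an integer in $[1,P]$. The conditional distributions increase in the hazard rate order. That is, for $z<z'$ in the support,
\begin{equation}\label{eq:hr}
\bar F_z(u)\,\bar F_{z'}(b)\le\bar F_z(b)\,\bar F_{z'}(u)\qquad\text{whenever }0\le b\le u .
\end{equation}
Let $\cE$ consist of all step functions of $z$ with at most $D_0+1$ pieces and values in $\mathcal G$.
\end{enumerate}

Condition \eqref{eq:hr} does not require the predictions to be accurate or unbiased. It holds for every service time distribution when the prediction is a monotone rounding of $v+\eta$ or of $ve^{\eta}$, where $\eta$ is independent of $v$ and has a log-concave density. Indeed, the conditional laws are then ordered by likelihood ratio, which implies \eqref{eq:hr} \cite[Chapter 1]{SS07}. This includes Gaussian and lognormal errors with any bias and any variance.

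\begin{theorem}\label{th:bayes}
In each of the settings (a), (b) and (c), for every $t$ and every non-anticipating policy $\pi$,
\[
\E[Q(t)]\le(1+2\varepsilon)\,\E[Q^\pi(t)]+C\Delta_1,
\]
where $\Delta_1$ is evaluated at $\delta=1/n$. Up to factors polylogarithmic in $nP/\varepsilon$, the additive term is $\varepsilon^{-3}\log(2M_0)$ in (a), $K\varepsilon^{-3}$ in (b), and $\varepsilon^{-4}$ in (c).
\end{theorem}

In (a), each model may be a point prediction. Hence, if one of $M_0$ predictors happens to be exact, the bound holds with SRPT in place of $\pi$. In (b), the case $K=1$ describes a queue with no service-time information at all.

\subsection{Heavy traffic}\label{sec:ht}

Consider $GI/GI/1$ queues indexed by $N$ that are empty at time $0$. In system $N$, the interarrival times are distributed as $T/\lambda_N$, where $\E[T]=1$ and $\lambda_N=1-\beta/\sqrt N$ with $\beta>0$. The pairs $(z_j,v_j)$ are iid and independent of the arrivals, and their law does not depend on $N$. The prediction $z$ is a positive integer. The service time $v$ is positive with mean $1$ and need not be bounded. Let $Q_N^*(s)$ be the infimum of $\E[Q^\pi(s)]$ over all non-anticipating policies in system $N$.

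\begin{corollary}\label{cor:ht}
There is a sequence of policies, depending only on $N$, with the following property. Suppose that $0<\mathrm{Var}(T)+\mathrm{Var}(v)<\infty$ and that $\E[v^{2+\kappa}+v^{-\kappa}+z^\kappa]<\infty$ for some $\kappa>0$. Suppose also that $z$ takes finitely many values or that \eqref{eq:hr} holds. Then the queue lengths $Q_N$ under these policies satisfy
\[
\lim_{N\to\infty}\frac{\E[Q_N(Nt)]}{Q_N^*(Nt)}=1\qquad\text{for every }t>0 .
\]
\end{corollary}

Thus both the optimal scaling of the queue and its optimal constant are attained without training data, whatever the tails of the service times and errors within these conditions.

\section{Concluding remarks}

A single-server queue can track the best of a large family of priority rules at all times and on every input. For random service times, the same policy is nearly optimal among all non-anticipating policies in the settings of Section \ref{sec:error}. When queues are long, not knowing the quality of the predictions therefore has no first-order cost.

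Several questions remain. For a fixed number of classes, the additive term is $\tilde O(\varepsilon^{-3}\log M)$, while the lower bound is of order $\varepsilon^{-1}\log M$. The constants are large, so the bounds say little about short queues, and we have not tested the rule numerically. Each learner stores two weights per rule, so a direct implementation is not efficient for the large families in settings (b) and (c). The rule uses preemption, even when the benchmark does not. Finally, with several servers, a job may enter service in a class before earlier jobs have left that class. The learners would then have to work with delayed feedback.

\appendix

\section{Proofs of the results in Section \ref{sec:proof}}\label{app:main}

\subsection{Proof of Proposition \ref{prop:learn}}

For $k=0$ we have $b(0)=0$. Then \eqref{eq:stop} is trivial, and \eqref{eq:go} holds because $\theta_0=1$ and $v_j\ge1$. In Steps 1--4 we consider a learner $k\ge1$ and write $\theta=\theta_k$ and $b_j=b_j(k)$.

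\paragraph{Step 1: the weighted gains have mean zero.}
Let $\mathcal F_j$ be generated by all random choices for jobs $1,\dots,j-1$ and by $b_j(1),\dots,b_j(k-1)$. The weights $p_j^e,q_j^e$, the cutoffs $\tau_j^e$, and $\tilde v_j$ are $\mathcal F_j$-measurable. Given $\mathcal F_j$, the variable $b_j$ has the law \eqref{eq:draw}. The mark $\xi_j$ is independent of $(\mathcal F_j,b_j)$.

Let $\mu_j$ be the unit mass at $\tilde v_j$ minus $\theta$ times Lebesgue measure on $(0,\tilde v_j]$. Then $\Gamma_j(x,y)=\mu_j((x,y])$, and $\mu_j$ has no mass above $b_j^+$. Hence
\[
\sum_{e\in\cE^+}p_j^eg_j^e+\gamma\sum_{e\in\cE^+}q_j^ef_j^e=\int_{(b_j^-,b_j^+]}\Big(\one\{b_j<u\}G_j(u)-\one\{b_j\ge u\}S_j(u)\Big)\,\mu_j(du).
\]
By \eqref{eq:draw}, the integrand has conditional mean zero for every $u$. Since $\E[\xi_j]=\gamma$, it follows from \eqref{eq:update} that
\begin{equation}\label{eq:total}
\E\Big[\sum_{e\in\cE^+}(p_j^e+q_j^e)\Big]=2|\cE^+|\,j,\qquad 1\le j\le n+1 .
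\end{equation}

\paragraph{Step 2: the good event.}
Given $\mathcal F_j$ and $b_j$, and writing $f=f_j^e$, the mean of $(1+\gamma\xi_jf)^{-1}$ is
\[
1-\gamma+\frac{\gamma}{1+\gamma f}=1-\frac{\gamma^2f}{1+\gamma f}\le\exp\Big(-\frac{\gamma^2f}{1+\gamma f}\Big).
\]
Also $\E[\exp(\xi_j)]\le\exp(2\gamma)$. By successive conditioning, for every $I$ and $e$, each of the variables
\begin{equation}\label{eq:products}
\prod_{j\in I}\frac{\exp\big(\gamma^2f_j^e/(1+\gamma f_j^e)\big)}{1+\gamma\xi_jf_j^e},\qquad\quad \exp\Big(\sum_{j\in I}(\xi_j-2\gamma)\one\{v_j>b_j\}\Big)
\end{equation}
has mean at most $1$. We apply Markov's inequality to these variables and to the sums in \eqref{eq:total}, and take a union bound over $k$, $j$, $e$ and $I$. Outside an event of probability at most $4|\cE^+|D(n+1)^2\exp(-L)=\delta$, all weights and all variables in \eqref{eq:products} are at most $\exp(L)$. We work on this good event from now on.

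The bound on the second variable in \eqref{eq:products} gives \eqref{eq:probe}, because $\gamma\Lambda=\alpha$ and $\Lambda L\le\omega$. Let $i$ be the last job of $I$. By \eqref{eq:update}, $p_{i+1}^e\ge\prod_{j\in I}(1+\gamma g_j^e)$ and $q_{i+1}^e\ge\prod_{j\in I}(1+\gamma\xi_jf_j^e)$. Combining these with the bound on the first variable in \eqref{eq:products}, we get
\begin{equation}\label{eq:logs}
\sum_{j\in I}\log(1+\gamma g_j^e)\le L,\qquad\quad \sum_{j\in I}\frac{f_j^e}{1+\gamma f_j^e}\le\frac{2L}{\gamma^2}.
\end{equation}

\paragraph{Step 3: bounds for the truncated service times.}
Let $\tilde X_I$ and $\tilde W_I$ be defined as $X_I$ and $W_I$, with $\tilde v_j$ in place of $v_j$. Each gain has the form $\pm(\chi-w)$, where $\chi\in\{0,1\}$ indicates a completion and $w\in[0,\Lambda]$ is priced work. For such a gain,
\[
\gamma(\chi-w)^2\le\gamma(\chi+\Lambda w)\le\alpha(\chi+w).
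\]
For $|s|\le1/2$, we have $\log(1+s)\ge s-s^2$ and $s/(1+s)\ge s-2s^2$. Therefore \eqref{eq:logs} implies, for all $e\in\cE^+$,
\begin{align}
(1-\alpha)\,\theta\,\tilde W_I(b^-\vee\tau^e,b)&\le(1+\alpha)\,\tilde X_I(b^-\vee\tau^e,b)+L/\gamma,\label{eq:stopT}\\
(1-2\alpha)\,\tilde X_I(b,\tau^e)&\le(1+2\alpha)\,\theta\,\tilde W_I(b,\tau^e)+2L/\gamma^2 .\label{eq:goT}
\end{align}

\paragraph{Step 4: removing the truncation.}
Let $m_i$ be the number of $j\in I$ with $\tilde v_j\wedge b_j>b_j^-+i/\theta$. Apply \eqref{eq:stopT} to the $i$-th auxiliary rule. There, $\tilde X_I\le m_i$ and $\theta\tilde W_I\ge4m_{i+4}$. Since $\alpha\le1/20$, we obtain
\[
m_{i+4}\le\frac{m_i}{2}+\frac{L}{2\gamma}.
\]
Starting from $m_0\le n$ and iterating $\lceil\log_2n\rceil$ times gives $m_{\Lambda-1}\le1+L/\gamma\le2L/\gamma$. In particular, at most $2L/\gamma$ jobs in $I$ satisfy $b_j=b_j^+<v_j$. Call these jobs \emph{capped}.

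Consider the ages in $(b_j^-\vee\tau_j^e,b_j]$. Truncation does not change the work on these ages, and it creates a completion only for a capped job. So \eqref{eq:stopT} gives
\begin{equation}\label{eq:stopk}
(1-\alpha)\,\theta_kW_I\big(b(k-1)\vee\tau^e,b(k)\big)\le(1+\alpha)\,X_I\big(b(k-1)\vee\tau^e,b(k)\big)+4L/\gamma .
\end{equation}
Next consider the ages in $(b_j,\tau_j^e]$. Truncation can only reduce the work on these ages. If $b_j<v_j\le\tau_j^e$, then $b_j<\tilde v_j\le\tau_j^e$ unless the job is capped. Hence $\tilde W_I(b,\tau^e)\le W_I(b,\tau^e)$ and $X_I(b,\tau^e)\le\tilde X_I(b,\tau^e)+2L/\gamma$. Dividing \eqref{eq:goT} by $1+2\alpha$ and using $(1-2\alpha)/(1+2\alpha)\ge1-4\alpha$, we obtain \eqref{eq:go}.

\paragraph{Step 5: summing over the learners.}
Let $e\in\cE$. The set $(\tau_j^e,b_j(k)]$ is the disjoint union of the sets $(b_j(l-1)\vee\tau_j^e,\,b_j(l)]$ for $l=1,\dots,k$. Multiply \eqref{eq:stopk} for learner $l$ by $\theta_k/\theta_l\le1$ and sum over $l\le k$. Since $\sum_{l\le k}\theta_k/\theta_l\le(1+\alpha)/\alpha$,
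\[
(1-\alpha)\,\theta_kW_I\big(\tau^e,b(k)\big)\le(1+\alpha)\Big(X_I\big(\tau^e,b(k)\big)+\frac{4L}{\gamma\alpha}\Big).
\]
Now \eqref{eq:stop} follows from $(1+\alpha)/(1-\alpha)\le1+3\alpha\le5/4$ and $\gamma\le\alpha$. \qed

\subsection{Proof of Proposition \ref{prop:queue}}

We first describe the state of an arbitrary cutoff policy.

\begin{lemma}\label{lem:state}
Consider a cutoff policy with $R$ classes at time $t$. Write $a_j=a_j(t)$ and $w_j(r)=v_j\wedge c_j(r)$. There are indices $n_t+1=i_0\ge i_1\ge\dots\ge i_R\ge1$ such that the following hold for each $1\le r\le R$.
\begin{enumerate}
\item[(i)] $a_j\ge w_j(r)$ for $j<i_r$, and $a_j\le w_j(r)$ for $i_r\le j\le n_t$.
\item[(ii)] If $i_r\le n_t$, then $\sum_{j=i_r}^{n_t}a_j=t-t_{i_r}$.
\item[(iii)] The set $J_r=\{j:i_r\le j<i_{r-1}\}$ splits into two intervals, either of which may be empty. On the first, $a_j=w_j(r)$. On the second, $a_j=w_j(r-1)$, except that its first job is only known to satisfy $w_j(r-1)\le a_j<w_j(r)$.
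\end{enumerate}
\end{lemma}

\begin{proof}
In this proof only, set $t_{n_t+1}=t$. Let $i_r$ be the largest $i\le n_t+1$ such that $a_j(t_i)\ge w_j(r)$ for all $j<i$. The index $i=1$ qualifies, and $i_r$ is nonincreasing in $r$. The first half of (i) is immediate.

Suppose $i_r\le n_t$, and suppose that Classes $1,\dots,r$ are all empty at some time $s\in[t_{i_r},t)$. The first index $i$ with $t_i>s$ would then qualify and exceed $i_r$, which is impossible. So throughout $[t_{i_r},t)$, the server works on Classes $1,\dots,r$. During this period, these classes contain only jobs $j\ge i_r$. This proves (ii) and the second half of (i).

By (i), $w_j(r-1)\le a_j\le w_j(r)$ on $J_r$. Let $j$ be the first job of $J_r$ with $a_j<w_j(r)$, if there is one. It has been in one of the Classes $1,\dots,r$ ever since it arrived. Hence no later job has been served in Class $r$. This proves (iii).
\end{proof}

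Apply Lemma \ref{lem:state} to the learned rule, and fix a plan $x$ with $m$ pieces at time $t$.

\paragraph{Step 1: the oldest jobs.}
Let $I_0=\{j:j<i_D\}$. These jobs have $a_j\ge v_j\wedge b_j(D)$, so at most $X_{I_0}(b(D),\infty)$ of them are unfinished. We apply \eqref{eq:go} with the rule $\infty$. Since $\theta_DW_{I_0}(b(D),\infty)\le\theta_DnP\le1$, the number of unfinished jobs in $I_0$ is at most $(1+\omega)/(1-4\alpha)\le4\omega$.

\paragraph{Step 2: the plan cannot do much more priced work.}
The remaining jobs lie in $J_1\cup\dots\cup J_D$. Let $d_r=\theta_r-\theta_{r+1}$ for $r<D$, and let $d_D=\theta_D$. By \eqref{eq:feasible} and Lemma \ref{lem:state}(ii), $\sum_{j=i_r}^{n_t}(v_j\wedge x_j-a_j)\le1$ for every $r$. Therefore
\begin{equation}\label{eq:dual}
\sum_{r=1}^D\theta_r\sum_{j\in J_r}(v_j\wedge x_j-a_j)=\sum_{r=1}^Dd_r\sum_{j=i_r}^{n_t}(v_j\wedge x_j-a_j)\le\theta_1\le1 .
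\end{equation}

\paragraph{Step 3: extra completions require priced work.}
Cut $J_1\cup\dots\cup J_D$ at the boundaries of the intervals in Lemma \ref{lem:state}(iii) and at the boundaries of the pieces of $x$. This gives at most $2D+m$ intervals. Fix one of them, $I\subseteq J_r$. Let $k=r$ if $I$ lies in the first part of $J_r$, and $k=r-1$ otherwise. Write $b=b(k)$.

On $I$ we have $a_j\ge v_j\wedge c_j(k)\ge v_j\wedge b_j$. So at most $H_I(b)$ jobs of $I$ are unfinished. From the definitions,
\[
H_I(b)-H_I(x)=X_I(b,x)-X_I(x,b),\qquad\sum_{j\in I}(v_j\wedge x_j-v_j\wedge b_j)=W_I(b,x)-W_I(x,b).
\]
Moreover, $X_I(b,x)\le H_I(b)$ and $X_I(x,b)\le H_I(x)$. The plan agrees on $I$ with a rule in $\cE$, and $(1-\alpha)\theta_k\le\theta_r\le\theta_k$. Hence \eqref{eq:stop} and \eqref{eq:go} give
\begin{align}
\theta_r\sum_{j\in I}(v_j\wedge x_j-v_j\wedge b_j)&\ge(1-5\alpha)X_I(b,x)-(1+3\alpha)X_I(x,b)-2\omega\notag\\
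&\ge(1-5\alpha)H_I(b)-(1+3\alpha)H_I(x)-2\omega .\label{eq:local1}
\end{align}

We next bound the service given beyond $b$. Consider a job with $a_j=v_j\wedge c_j(k)$. The excess $a_j-v_j\wedge b_j$ is zero unless $k\ge1$, $\xi_j=1$ and $v_j>b_j$. In that case it is at most $\Lambda/\theta_k$. The exceptional job of Lemma \ref{lem:state}(iii) has $k=r-1$ and $c_j(r)\le b_j+\Lambda/\theta_r$, so its excess is at most $\Lambda/\theta_r$. By \eqref{eq:probe} and $\Lambda\le\omega$,
\begin{equation}\label{eq:local2}
\theta_r\sum_{j\in I}(a_j-v_j\wedge b_j)\le2\alpha H_I(b)+2\omega .
\end{equation}
Subtracting \eqref{eq:local2} from \eqref{eq:local1}, we get
\begin{equation}\label{eq:local3}
\theta_r\sum_{j\in I}(v_j\wedge x_j-a_j)\ge(1-7\alpha)H_I(b)-(1+3\alpha)H_I(x)-4\omega .
\end{equation}

\paragraph{Step 4: conclusion.}
Sum \eqref{eq:local3} over the intervals, use \eqref{eq:dual}, and add the jobs of Step 1. This gives
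\[
Q(t)\le\frac{(1+3\alpha)H(x)+4(2D+m)\omega+1}{1-7\alpha}+4\omega .
\]
Since $1-7\alpha\ge1/2$, the coefficient of $H(x)$ is at most $1+20\alpha=1+\varepsilon$. The other terms sum to at most $(16D+8m+6)\omega\le16(D+m)\omega$. \qed

\section{Proof of Theorem \ref{th:lower}}\label{app:lower}

Here and in Appendix \ref{app:error} we use the following property of a non-anticipating policy. Let $B_j(t)$ be the service that job $j$ would receive by time $t$ if it never finished, with the rest of the input and the policy's randomness unchanged. Then
\begin{equation}\label{eq:nonant}
a_j(t)=v_j\wedge B_j(t),\qquad\text{and $B_j(t)$ does not depend on $v_j$.}
\end{equation}

Let $\eta=8\varepsilon\le1/8$ and $m=\lfloor1/(64\eta^2)\rfloor\ge1$. Take $K$ pairs of job types with $m$ jobs of each type, so that $n=2Km$. Let $t=n/2$. In each pair, one type is chosen independently and uniformly to be \emph{good}, and the other is \emph{bad}. Given these choices, the service times are independent and equal to $1$ or $n$. The value $1$ has probability $1/2+\eta$ for good jobs and $1/2-\eta$ for bad jobs.

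For each of the $2^K$ possible choices, $\cE$ contains the rule with cutoff $1$ on good jobs and $0$ on bad jobs. Let $\pi$ be the two-class cutoff policy for the true choice. By time $t$, it gives one unit of service to each good job. So it completes $n/4+\eta n/2$ jobs in expectation.

Under $\mathcal A$, call job $j$ \emph{tried} if $a_j(t)\ge1$, or equivalently $B_j(t)\ge1$. At most $n/2$ jobs are tried. A job finishes by time $t$ exactly when it is tried and has service time $1$. By \eqref{eq:nonant}, the expected number of completions is at most
\[
\frac n4+\eta\,\E\big[\#\{\text{good jobs tried}\}-\#\{\text{bad jobs tried}\}\big].
\]
Fix a pair. Let $Y\in[-m,m]$ be the number of tried jobs of its first type minus the number of tried jobs of its second type. Let $\PP_+$ and $\PP_-$ be the laws of all the service times given that the first type is good or bad, respectively. Their Kullback--Leibler divergence is
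\[
2m\cdot2\eta\log\frac{1+2\eta}{1-2\eta}\le32m\eta^2\le\frac12 .
\]
By Pinsker's inequality, their total variation distance is at most $1/2$. The pair therefore contributes $(\E_+[Y]-\E_-[Y])/2\le m/2$ to the expectation above. So $\mathcal A$ completes at most $n/4+\eta n/4$ jobs in expectation. Since $Q^\pi(t)\le n$ and $m\ge1/(128\eta^2)$,
\[
\E\big[Q^{\mathcal A}(t)-(1+\varepsilon)Q^\pi(t)\big]\ge\frac{\eta n}{4}-\varepsilon n=\varepsilon n\ge\frac{K}{4096\,\varepsilon}.
\]
Some realization of the types and the service times attains at least this average. \qed

\section{Proofs of the results in Section \ref{sec:error}}\label{app:error}

\subsection{Proof of Theorem \ref{th:iid}}

For a cutoff function $\tau$ of the feature, let $u(\tau)=\PP(v_1>\tau(z_1))$. We say that $\tau'$ \emph{covers} $\tau$ if $u(\tau')\le(1+\alpha)u(\tau)+1/n$.

\begin{lemma}\label{lem:cover}
Suppose the pairs $(z_j,v_j)$ are iid, and fix a family of at most $2|\cE^+|D$ cutoff functions. With probability at least $1-\delta$, for all intervals $I$ and all $\tau,\tau'$ in the family such that $\tau'$ covers $\tau$,
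\[
H_I(\tau')\le(1+4\alpha)H_I(\tau)+4L/\alpha .
\]
\end{lemma}

\begin{proof}
The variable $H_I(\tau)$ is binomial with mean $|I|u(\tau)$. Apply Markov's inequality to $\exp(\pm\alpha H_I(\tau))$ and use $\exp(\pm\alpha)-1\le\pm\alpha+\alpha^2$. This shows that
\[
(1-\alpha)|I|u(\tau)-L/\alpha\le H_I(\tau)\le(1+\alpha)|I|u(\tau)+L/\alpha
\]
fails with probability at most $2\exp(-L)$. By a union bound, it holds for all $\tau$ and $I$ with probability at least $1-\delta$. If $\tau'$ covers $\tau$, we then have
\[
H_I(\tau')\le\frac{(1+\alpha)^2}{1-\alpha}\Big(H_I(\tau)+\frac L\alpha\Big)+2+\frac L\alpha .
\]
The claim follows because $(1+\alpha)^2/(1-\alpha)\le1+4\alpha$.
\end{proof}

Divide $[0,1]$ into $D_0+1$ \emph{cells}: the sets $((1+\alpha)^{-i-1},(1+\alpha)^{-i}]$ for $0\le i<D_0$, and the set $[0,(1+\alpha)^{-D_0}]$. Any two numbers $u,u'$ in the same cell satisfy $u'\le(1+\alpha)u+1/n$.

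We work on the event of Proposition \ref{prop:learn} and the event of Lemma \ref{lem:cover} for the family $\cE$. Let $\pi$ be an $R$-class schedule with rules $e_0,\dots,e_R$. Take $r(j)$ and $x$ from Lemma \ref{lem:plan}. Set $u_r=\min_{s\le r}u(\tau^{e_s})$, and group the indices $r$ by the cell that contains $u_r$. Since $u_r$ is nonincreasing, each group is a range $\{r^-,\dots,r^+\}$, and $u_{r^-}=u(\tau^{e_{r^-}})$. Also $u_{r^+}\le u(\tau^{e_{r^+}})$. Hence $\tau^{e_{r^-}}$ covers $\tau^{e_{r^+}}$.

The jobs with $r(j)$ in a given group form an interval $I$. On $I$, replace $x$ by $\tau^{e_{r^-}}$. The cutoffs can only decrease, so \eqref{eq:feasible} is preserved. Since $x\le\tau^{e_{r^+}}$ on $I$,
\[
H_I(\tau^{e_{r^-}})\le(1+4\alpha)H_I(\tau^{e_{r^+}})+4L/\alpha\le(1+4\alpha)H_I(x)+4L/\alpha .
\]
We obtain a plan with $D_0+1$ pieces and cost at most $(1+4\alpha)Q^\pi(t)+4(D_0+1)L/\alpha$. Proposition \ref{prop:queue} completes the proof, because $(1+\varepsilon)(1+4\alpha)\le1+2\varepsilon$ and $D_0\le D$. \qed

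\subsection{Proof of Proposition \ref{prop:gittins}}

We condition on the features. Fix a job and drop its index. Let $h(b)=\E[v\wedge b]=\int_0^b\bar F(u)\,du$. The function \eqref{eq:gittins} is lower semicontinuous on $[0,\infty]$, so it has a largest minimizer.

Suppose that $\tau_k>\tau_{k+1}$ for some $k\ge1$. Then
\[
\theta_{k+1}\big(h(\tau_k)-h(\tau_{k+1})\big)\le\theta_k\big(h(\tau_k)-h(\tau_{k+1})\big)\le\bar F(\tau_{k+1})-\bar F(\tau_k).
\]
So $\tau_k$ is also a minimizer at price $\theta_{k+1}$, which contradicts the choice of $\tau_{k+1}$. Hence the cutoffs are nested. Since $\theta_D(h(\infty)-h(b))\le\theta_DP\bar F(b)\le\bar F(b)$, we have $\tau_D=\infty$. Since $v\wedge b+\one\{v>b\}\ge1$, the cutoff $\tau_0=0$ is a minimizer at price $\theta_0=1$.

With $d_k$ as in \eqref{eq:dual}, define
\[
\psi(a)=\sum_{k=1}^Dd_k\,(v\wedge\tau_k-a)^+ .
\]
Let $b<\infty$ be a constant, and let $r=\min\{k:\tau_k>b\}$. Summation by parts gives
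\[
\E[\psi(v\wedge b)]=\sum_{k=r}^D\theta_k\big(h(\tau_k)-h(b\vee\tau_{k-1})\big).
\]
By the optimality of $\tau_k$, the $k$-th term is at most $\bar F(b\vee\tau_{k-1})-\bar F(\tau_k)$. If $b$ is one of the cutoffs, then $b=\tau_{r-1}$. In that case the optimality of $\tau_{k-1}$ shows that the $k$-th term is at least $(\bar F(\tau_{k-1})-\bar F(\tau_k))/(1+\alpha)$. Both sums telescope, and we get
\begin{equation}\label{eq:psi}
\E[\psi(v\wedge b)]\le\bar F(b)\ \text{ for all }b,\qquad \E[\psi(v\wedge b)]\ge\frac{\bar F(b)}{1+\alpha}\ \text{ for }b\in\{\tau_0,\dots,\tau_D\}.
\end{equation}
For $b=\infty$, all of these quantities are zero.

Now restore the job index and apply Lemma \ref{lem:state} to $\sigma$, with $w_j(k)=v_j\wedge\tau_k(z_j)$. By parts (i) and (ii), for each $k$,
\[
\sum_{j\le n_t}\big(w_j(k)-a_j^\sigma\big)^+=\sum_{j=i_k}^{n_t}\big(w_j(k)-a_j^\sigma\big)\le\sum_{j=i_k}^{n_t}\big(w_j(k)-a_j^\pi\big)\le\sum_{j\le n_t}\big(w_j(k)-a_j^\pi\big)^+ .
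\]
Thus $\sum_{j\le n_t}\psi_j(a_j^\sigma)\le\sum_{j\le n_t}\psi_j(a_j^\pi)$ on every sample path.

By \eqref{eq:nonant} and the independence of the service times, $B_j(t)$ is independent of $v_j$ under either policy. So we may use \eqref{eq:psi} with $b=B_j(t)$. The first inequality gives $\E\sum_{j\le n_t}\psi_j(a_j^\pi)\le\E[Q^\pi(t)]$. By the second, the expected number of unfinished jobs under $\sigma$ whose age is one of their cutoffs is at most $(1+\alpha)\E\sum_{j\le n_t}\psi_j(a_j^\sigma)$. By Lemma \ref{lem:state}(iii), there are at most $D$ other unfinished jobs. \qed

\subsection{Proof of Theorem \ref{th:bayes}}

By Example \ref{ex:rank}, the policy $\sigma$ respects its cutoffs. Lemma \ref{lem:plan} gives a sequence $x_j=\tau_{r(j)}(z_j)$ with $v_j\wedge x_j\le a_j^\sigma(t)$ and $H(x)=Q^\sigma(t)$. Here $r(j)$ is constant on each of at most $D+1$ intervals. We show that, with probability at least $1-\delta$, there is a plan with $D+1$ pieces and cost at most
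\begin{equation}\label{eq:target}
(1+4\alpha)\,Q^\sigma(t)+4(D+1)L/\alpha .
\end{equation}

In setting (a), $x$ itself is such a plan. In setting (b), we round each cutoff up to $\mathcal G$. A finite Gittins cutoff is below $P$, so this adds at most $1/n$ to the work of each job. Hence \eqref{eq:feasible} holds, and the cost does not increase.

In setting (c), we first show that $\tau_k(z)$ is nonincreasing on the support of $z_1$. Let $k\ge1$ and $z<z'$, and suppose $b=\tau_k(z)<\infty$. Since $b$ is the largest minimizer, $\bar F_z(b)>0$ and
\[
\theta_k\int_b^{b'}\bar F_z(u)\,du+\bar F_z(b')>\bar F_z(b)\qquad\text{for all }b'>b .
\]
Taking the smaller argument in \eqref{eq:hr} to be $0$ gives $\bar F_z\le\bar F_{z'}$. So the ratio $\bar F_{z'}(b)/\bar F_z(b)$ is positive. Multiplying by this ratio and using \eqref{eq:hr} again, we obtain the same strict inequality for $z'$. Thus $\tau_k(z')\le b$.

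Split the support into at most $D_0+1$ blocks according to the cell that contains $\PP(z_1\ge z)$. Let $\hat z$ be the largest point of the block of $z$, and define $\tau_k'(z)=\tau_k(\hat z)\le\tau_k(z)$. For every $y$ in the support, $\PP(\hat z_1\ge y)=\PP(z_1\ge y')$, where $y'$ is the smallest point of the block of $y$. Hence
\[
\PP(\hat z_1\ge y)\le(1+\alpha)\,\PP(z_1\ge y)+1/n .
\]
The function $\varphi(z)=\bar F_z(\tau_k(z))$ is nondecreasing with values in $[0,1]$. It is therefore a combination of the indicators $\one\{z\ge y\}$ with nonnegative coefficients that sum to at most $1$. Using $\bar F_z\le\bar F_{\hat z}$, we conclude that
\[
u(\tau_k')\le\E[\varphi(\hat z_1)]\le(1+\alpha)\,\E[\varphi(z_1)]+1/n=(1+\alpha)\,u(\tau_k)+1/n .
\]
So $\tau_k'$ covers $\tau_k$. Apply Lemma \ref{lem:cover} to the $2(D+1)$ functions $\tau_k$ and $\tau_k'$. In $x$, replace each $\tau_k$ by $\tau_k'$, and then round up to $\mathcal G$ as in (b). The resulting rules belong to $\cE$, the plan satisfies \eqref{eq:feasible}, and its cost is at most \eqref{eq:target}.

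In all three settings, Proposition \ref{prop:queue} now gives $Q(t)\le(1+\varepsilon)(1+4\alpha)Q^\sigma(t)+C\Delta_1$ outside an event of probability at most $2\delta=2/n$. On that event, $Q(t)\le n$. We take expectations and apply Proposition \ref{prop:gittins}. The bound follows because $(1+\varepsilon)(1+4\alpha)(1+\alpha)\le1+2\varepsilon$. Finally, $M$ is at most $M_0(D+1)$ in (a), $(nP+3)^K$ in (b), and $(P(nP+3))^{D_0+1}$ in (c). This gives the stated orders of $\Delta_1$. \qed

\subsection{Proof of Corollary \ref{cor:ht}}

For $N\ge3$, take $n=N^2$, $\varepsilon=1/\log N$ and $P=\lceil\exp(\log^2N)\rceil$. Run the learned rule of setting (c) on the first $n$ jobs, with $P^{-1/2}$ as the unit of time and $z\wedge P$ as the prediction. Serve later jobs only when none of the first $n$ is present. This policy depends only on $N$, and $\Delta_1$ is polylogarithmic in $N$.

Consider a modified system in which $v$ is clipped to $[P^{-1/2},P^{1/2}]$ and $z$ is replaced by $z\wedge P$. Both changes preserve \eqref{eq:hr}. If instead $z$ takes finitely many values, then for large $N$ the set $\cE$ contains every map from these values to $\mathcal G$, and the proof for setting (b) applies. In either case, Theorem \ref{th:bayes} holds for the first $n$ jobs of the modified system, conditionally on the arrival times.

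By the moment assumption, the probability that any of the first $n$ jobs is modified is $O(nP^{-\kappa/2})=o(1/n)$. So under any policy, the modification changes the expected number of these jobs in the queue by $o(1)$. Let $A$ be the number of arrivals by time $Nt$. Then $\E[A^2]=O(N^2)$, so the later jobs contribute at most $\E[(A-n)^+]\le\E[A^2]/n=O(1)$. Therefore
\begin{equation}\label{eq:ht}
Q_N^*(Nt)\le\E[Q_N(Nt)]\le\Big(1+\frac{2}{\log N}\Big)Q_N^*(Nt)+(\log N)^{O(1)} .
\end{equation}

It remains to bound $Q_N^*(Nt)$ from below. Let $U_N$ be the workload under a work-conserving policy. No policy has a smaller workload. The classical heavy-traffic limit theorem \cite{W02} states that $N^{-1/2}U_N(N\,\cdot)$ converges weakly to a reflected Brownian motion started at $0$, with drift $-\beta$ and variance parameter $\mathrm{Var}(T)+\mathrm{Var}(v)$. This limit is almost surely positive at time $t$. Since $\E[v^{2+\kappa}]<\infty$, the largest service time among the arrivals by time $Nt$ is at most $N^{1/(2+\kappa)}$ with probability tending to $1$. The queue length is at least the workload divided by this largest service time. Hence, for some $c>0$ and all large $N$,
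\[
Q_N^*(Nt)\ge c\,N^{1/2-1/(2+\kappa)} .
\]
Together with \eqref{eq:ht}, this proves the corollary. \qed

\end{document}
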